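\documentclass[11pt]{article}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}
\usepackage[margin=1in]{geometry}
\usepackage{palatino}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{rethm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\rk}{rank}

\title{List-decodable rank-metric codes with optimal redundancy\\ from one invariant subspace lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of a theorem of Guruswami and Wang: over every finite field, Gabidulin codes with evaluation points in a subfield have explicit linear subcodes that can be efficiently list-decoded, with constant list size, up to a radius approaching the Singleton bound.

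\smallskip
The existing proof rests on two separate theorems. One is the subspace design theorem of Guruswami and Kopparty, proved with folded Wronskians. The other is the subspace-evasive set theorem of Dvir and Lovett, proved with B\'ezout's theorem. We show that, in the form needed here, both are instances of {\em one} lemma of linear algebra, whose proof uses only the invertibility of a Vandermonde matrix. The lemma is applied first to a diagonal operator and then to the Frobenius map. The rate, radius and list size bounds of the original theorem are all retained.
\end{abstract}

\section{Introduction}

This paper revisits the explicit construction of list-decodable rank-metric codes. The codewords of a {\em rank-metric code} $\mathcal{C}$ are $n\times t$ matrices over a finite field $\F_h$, with $n\le t$. Two matrices are at distance $\rk(M_1-M_2)$, and the rate of the code is $R=\log_h|\mathcal{C}|/(nt)$. A list decoder receives a matrix and must find every codeword within a prescribed distance of it. Unique decoding is limited to about $(1-R)n/2$ errors, whereas short lists allow one to approach $(1-R)n$.

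The standard examples are the {\em Gabidulin codes} $\mathcal{C}_G(h;n,t,k)$, which have rate $k/n$ and are obtained by evaluating linearized polynomials~\cite{Gab}. Some of them have exponentially large lists just beyond half the distance~\cite{RW}, so it is natural to pass to a subcode. Guruswami and Xing~\cite{GX} considered evaluation points spanning a subfield $\F_{h^n}$ of $\F_{h^t}$. Their decoder confines each coefficient of the message, in turn, to a coset of one low-dimensional $\F_{h^n}$-subspace, and a pseudorandom subcode then has short lists. Guruswami and Wang~\cite{GW} (see also~\cite{GWX}) made the subcode explicit. We reprove their result (Theorem~\ref{thm:main}).

\begin{rethm}[Main]
Let $h$ be a prime power, $\epsilon\in(0,1)$, and let $s\ge1$ and $1\le k\le n$ be integers. Put $m=\lceil 4s/\epsilon\rceil$ and $t=mn$, and take any $\F_h$-basis of $\F_{h^n}$ as evaluation points. Then $\mathcal{C}_G(h;n,t,k)$ has an explicit $\F_h$-linear subcode of rate at least $(1-\epsilon)k/n$ that is efficiently list-decodable from $s(n-k)/(s+1)$ rank errors. The list lies in an $\F_h$-subspace of dimension $O(s^2/\epsilon^2)$.
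\end{rethm}

Taking $s=\lceil 1/\epsilon\rceil$ corrects a fraction $1-R-2\epsilon$ of errors with list size $h^{O(1/\epsilon^4)}$. The same bounds hold for every larger $m$; see the remark after Theorem~\ref{thm:main}.

\medskip
The difficulty of the theorem lies in two results that~\cite{GW} quotes. The subspace designs of Guruswami and Kopparty~\cite{GK} control dimensions over the large field $\F_{h^n}$. They are analyzed by showing that a folded Wronskian is nonzero and counting its zeros with multiplicity. The varieties of Dvir and Lovett~\cite{DL} bring the count down to $\F_h$. They are analyzed over the algebraic closure, by a finiteness argument followed by B\'ezout's theorem (see~\cite{DKL} for a second proof).

The recent extension to the sum-rank metric~\cite{SYZ} relies on the same combination. Berman, Shany and Tamo~\cite{BST} dispense with subspace designs, but for the Hamming metric and in large characteristic. The improved evasive sets of~\cite{BCC} are not additive, so they do not yield linear subcodes.

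\medskip
Our observation is that both ingredients are cut out by equations of the same shape,
\[
\sum_{j=0}^{m-1}\gamma^{\ell j}\,\Phi^j(x_j)=0\qquad(0\le \ell<s),
\]
where $\Phi$ is multiplication by a scalar in the first case and $x\mapsto x^h$ in the second. Lemma~\ref{lem:key} handles every $\Phi$ of this kind at once. It replaces both quoted results, and no Wronskians, multiplicities or algebraic varieties remain.

The simplification is in the analysis, and the other parts come from earlier work. Up to the choice of constants, the code is that of~\cite{GW}. The decoder is that of~\cite{GX}, and we include its proof. The overlapping windows in Theorem~\ref{thm:design} are from~\cite{GK}. The proof of Lemma~\ref{lem:key} borrows from~\cite{DL} the choice of an echelon basis, the inversion of the corresponding minor, and the idea of bounding a solution set by spanning the functions on it. The lemma can be viewed as a version of the classical reduction of a linear recurrence to first order.

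\medskip
\noindent{\bf Paper organization.} Section~\ref{sec:ntn} fixes notation. Section~\ref{sec:design} proves the lemma and derives the subspace design from it. Section~\ref{sec:rm} presents the decoder and proves the main theorem, and Section~\ref{sec:conc} lists two questions. No result from the cited papers is assumed.

\section{Notation and definitions}
\label{sec:ntn}

Throughout, $q=h^n$ and $t=mn$, so that $\F_h\subseteq\F_q\subseteq\F_{h^t}$. We identify $\F_{h^t}$ with $\F_q^m$ through a fixed $\F_q$-basis. For $x=(x_0,\dots,x_{m-1})\in\F_q^m$ we write $x(Z)=\sum_j x_jZ^j$. A subscript on $\dim$ names the field of scalars, and $W^*$ is the dual of an $\F_q$-space $W$.

A polynomial $f=\sum_i f_iX^{h^i}$ is {\em linearized}, and its {\em $h$-degree} is the largest $i$ with $f_i\ne0$. It defines an $\F_h$-linear map. Conversely, every $\F_h$-linear map $\F_q\to\F_q$ is given by a linearized polynomial over $\F_q$. Indeed, there are $h^{n^2}=q^n$ such maps, and the $q^n$ linearized polynomials of $h$-degree less than $n$ define distinct maps because their degrees are less than $q$.

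Following~\cite{GW}, we call a sequence of $\F_h$-subspaces $H_i\subseteq\F_q^m$ a {\em subspace design} when $\sum_i\dim_{\F_h}(W\cap H_i)$ is small for every $\F_q$-subspace $W$ of small dimension. The precise bound we need is~\eqref{eq:design} below.

\section{Subspace designs}
\label{sec:design}

In this section $\gamma\in\F_q^*$ has multiplicative order at least $m$, so that $1,\gamma,\dots,\gamma^{m-1}$ are distinct.

\subsection{An invariant subspace lemma}

Call a map $\Phi$ from an $\F_q$-space to itself {\em semilinear} if it is additive and $\Phi(cv)=\sigma(c)\Phi(v)$ for all scalars $c$, where $\sigma$ is a fixed automorphism of $\F_q$. Such a map and its powers carry the span of any set into the span of its image.

\begin{lemma}\label{lem:key}
Let $\Phi$ be a semilinear map on an $\F_q$-space $E$. Suppose that $v_0,\dots,v_{m-1}\in E$ span a space of dimension $w\le s$, and that
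\begin{equation}\label{eq:checks}
\sum_{j=0}^{m-1}\gamma^{\ell j}\,\Phi^jv_j=0\qquad(0\le\ell<s).
\end{equation}
Then the vectors $\Phi^av_j$, for all $a\ge0$ and all $j$, span a space of dimension at most $(m-1)w$.
\end{lemma}

\begin{proof}
Let $J$ be the set of $j$ with $v_j\notin\spn(v_{j+1},\dots,v_{m-1})$. The $v_j$ with $j\in J$ form a basis of $\spn(v_0,\dots,v_{m-1})$, so $|J|=w$. Put
\[
U=\spn\{\Phi^av_j\mid j\in J,\ 0\le a<j\},\qquad\text{so that}\quad \dim U\le(m-1)w .
\]
If $j\notin J$, then $v_j$ is a combination of the $v_i$ with $i\in J$ and $i>j$, and hence $\Phi^jv_j\in U$. Modulo $U$, the first $w$ equations in~\eqref{eq:checks} therefore read $\sum_{j\in J}(\gamma^j)^\ell\,\Phi^jv_j\equiv0$. This is an invertible Vandermonde system, so $\Phi^jv_j\in U$ for $j\in J$ as well. Thus $\Phi(U)\subseteq U$, and $U$ contains the basis $\{v_j\}_{j\in J}$. It follows that $U$ contains every $\Phi^av_j$.
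\end{proof}

\subsection{Two applications}

For $\lambda\in\F_q^*$, define the $\F_q$-subspace $V_\lambda$ and the $\F_h$-subspace $S$ of $\F_q^m$ by
\[
V_\lambda=\Bigl\{x \Bigm| \sum_j\gamma^{\ell j}\lambda^jx_j=0\ \text{ for }0\le\ell<s\Bigr\},\qquad
S=\Bigl\{x \Bigm| \sum_j\gamma^{\ell j}x_j^{h^j}=0\ \text{ for }0\le\ell<s\Bigr\}.
\]
Thus $x\in V_\lambda$ means that $x(Z)$ vanishes at $\lambda,\lambda\gamma,\dots,\lambda\gamma^{s-1}$. The next statement contains what we need from~\cite{GK} and from~\cite{DL}, respectively.

\begin{cor}\label{cor:two}
Every $\F_q$-subspace $W\subseteq\F_q^m$ of dimension $w\le s$ satisfies
\[
\text{\rm(a)}\quad\sum_{\lambda\in\F_q^*}\dim_{\F_q}(W\cap V_\lambda)\le(m-1)w,
\qquad\qquad
\text{\rm(b)}\quad\dim_{\F_h}(W\cap S)\le(m-1)w.
\]
\end{cor}

\begin{proof}
In each part we choose a space $E$ whose dimension over $\F_q$ is the quantity to be bounded, and take $v_j\in E$ to be the restriction of the coordinate function $x\mapsto x_j$. Restriction is an $\F_q$-linear map $W^*\to E$, so the $v_j$ span a space of dimension at most $w$. By Lemma~\ref{lem:key}, it suffices to find $\Phi$ such that~\eqref{eq:checks} holds and the $\Phi^av_j$ span $E$.

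(a) Let $E=\prod_\lambda(W\cap V_\lambda)^*$, where each component of $v_j$ is $x\mapsto x_j$. Let $\Phi$ multiply the component with index $\lambda$ by $\lambda$. Then~\eqref{eq:checks} is the definition of the $V_\lambda$. By Lagrange interpolation, the projection onto any one component is a polynomial in $\Phi$. The coordinate functions span each component, so the $\Phi^av_j$ span $E$.

(b) Let $E$ be the space of $\F_h$-linear maps $W\cap S\to\F_q$, and let $(\Phi v)(x)=v(x)^h$. Then~\eqref{eq:checks} is the definition of $S$. Any element of $E$ extends to an $\F_h$-linear map $\F_q^m\to\F_q$, which has the form $\sum_jL_j(x_j)$ for linearized polynomials $L_j$ over $\F_q$. So the functions $\Phi^av_j:x\mapsto x_j^{h^a}$ span $E$.
\end{proof}

\subsection{Combining the two bounds}

\begin{thm}\label{thm:design}
Let $m\ge4s$ and $1\le k\le n$. In deterministic time $\poly(t,\log h)$ one can construct $\F_h$-subspaces $H_0,\dots,H_{k-1}\subseteq\F_q^m$, each of codimension at most $3sn$, such that every $\F_q$-subspace $W$ of dimension $w\le s$ satisfies
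\begin{equation}\label{eq:design}
\sum_{i=0}^{k-1}\dim_{\F_h}(W\cap H_i)\le m^2w/s .
\end{equation}
\end{thm}

\begin{proof}
Suppose first that $q>mk$, and choose $\gamma\in\F_q^*$ of order at least $mk$. Such an element exists since $\F_q^*$ is cyclic. Fewer than $(mk)^2$ elements have smaller order, so a search finds one in polynomial time. Define
\[
H_i=\{x\in S\mid x(\gamma^{2si+\ell})=0\ \text{ for }0\le\ell<2s\}.
\]
These are $3s$ equations in all, each $\F_h$-linear with values in $\F_q$. So the codimension is at most $3sn$, and Gaussian elimination gives a basis.

We have $H_i\subseteq V_\lambda\cap S$ for each of the $s$ values $\lambda=\gamma^{2si+u}$ with $0\le u<s$. As $i$ and $u$ vary these values are distinct, because $2sk\le mk$. Applying Corollary~\ref{cor:two}(b) to each $W\cap V_\lambda$, and then Corollary~\ref{cor:two}(a) to $W$, gives
\[
s\sum_i\dim_{\F_h}(W\cap H_i)\le\sum_\lambda\dim_{\F_h}(W\cap V_\lambda\cap S)\le(m-1)\sum_\lambda\dim_{\F_q}(W\cap V_\lambda)\le(m-1)^2w .
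\]

If $q\le mk$, then $n$ is so small that $H_i=\F_q^m$ will do. Indeed $n^3\le4\cdot2^n\le4q\le4mn$, so the sum in~\eqref{eq:design} is $knw\le n^2w\le4mw\le m^2w/s$.
\end{proof}

\section{Explicit list-decodable rank-metric codes}
\label{sec:rm}

Let $\alpha_1,\dots,\alpha_n$ be an $\F_h$-basis of $\F_q$. The code $\mathcal{C}_G(h;n,t,k)$ encodes $f=\sum_{i<k}f_iX^{h^i}$, where $f_i\in\F_{h^t}$, as the $n\times t$ matrix over $\F_h$ with rows $f(\alpha_1),\dots,f(\alpha_n)$. This encoding is $\F_h$-linear, and it is injective since $k\le n$. We regard any received matrix as the $\F_h$-linear map $y:\F_q\to\F_{h^t}$ that sends $\alpha_i$ to the $i$th row. Its distance from the encoding of $f$ is then the rank of $y-f$ on $\F_q$.

Given $\F_h$-subspaces $H_0,\dots,H_{k-1}$ of $\F_{h^t}=\F_q^m$, we restrict the messages to
\[
\mathcal{M}=\Bigl\{\,\sum_{i<k}f_iX^{h^i}\Bigm| f_i\in H_i\text{ for all }i\Bigr\}.
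\]

\begin{prop}[after \cite{GX}]\label{prop:decode}
Given $y$, one can compute in time $\poly(t,s,\log h)$ a subset of $\mathcal{M}$ that contains every $f\in\mathcal{M}$ with $\rk(y-f)\le s(n-k)/(s+1)$. This subset is either empty or an affine $\F_h$-subspace of dimension at most $\sum_i\dim_{\F_h}(W\cap H_i)$, for some $\F_q$-subspace $W\subseteq\F_{h^t}$ of dimension less than $s$.
\end{prop}

\begin{proof}
Let $e=\lfloor s(n-k)/(s+1)\rfloor$. Find linearized polynomials $B,A_0,\dots,A_{s-1}$ over $\F_{h^t}$, not all zero, with $B$ of $h$-degree less than $n-e$ and each $A_j$ of $h$-degree at most $n-k-e$, such that
\begin{equation}\label{eq:interp}
B(u)+\sum_{j=0}^{s-1}A_j\bigl(y(u)^{q^j}\bigr)=0\qquad\text{for all }u\in\F_q .
\end{equation}
The left side is $\F_h$-linear in $u$, so it is enough to impose~\eqref{eq:interp} at $\alpha_1,\dots,\alpha_n$. This gives $n$ homogeneous linear equations in $(n-e)+s(n-k-e+1)\ge n+s$ unknowns, so a nonzero solution exists. Some $A_j$ is nonzero, since otherwise $B$ would be a nonzero polynomial of degree less than $q$ vanishing on $\F_q$.

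Write $f^{[j]}=\sum_if_i^{q^j}X^{h^i}$, so that $f^{[j]}(u)=f(u)^{q^j}$ for $u\in\F_q$. If $\rk(y-f)\le e$, then $f$ agrees with $y$ on at least $h^{n-e}$ points of $\F_q$. By~\eqref{eq:interp}, these points are roots of $B+\sum_jA_j\circ f^{[j]}$, whose $h$-degree is less than $n-e$. Hence
\begin{equation}\label{eq:key}
B+\sum_{j=0}^{s-1}A_j\circ f^{[j]}=0 .
\end{equation}
The algorithm solves this system of linear equations over $\F_h$ for $f\in\mathcal{M}$. The solution set is empty or a coset of $\Lambda=\{g\in\mathcal{M}\mid\sum_jA_j\circ g^{[j]}=0\}$.

It remains to bound $\dim\Lambda$. Let $d$ be the largest $h$-degree among the $A_j$, let $a_j$ be the coefficient of $X^{h^d}$ in $A_j$, and put
\[
W=\Bigl\{x\in\F_{h^t}\Bigm|\sum_{j=0}^{s-1}a_j\bigl(x^{h^d}\bigr)^{q^j}=0\Bigr\}.
\]
This is an $\F_q$-subspace. It has at most $q^{s-1}$ elements, because $x\mapsto x^{h^d}$ is injective and $\sum_ja_jZ^{q^j}$ is a nonzero polynomial.

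Let $\Lambda_i$ consist of the $g\in\Lambda$ with no terms above $X^{h^i}$, so that $\Lambda_{-1}=\{0\}$ and $\Lambda_{k-1}=\Lambda$. For $g\in\Lambda_i$, the vanishing of the coefficient of $X^{h^{d+i}}$ in $\sum_jA_j\circ g^{[j]}$ says exactly that $g_i\in W$. So $g\mapsto g_i$ maps $\Lambda_i$ into $W\cap H_i$, with kernel $\Lambda_{i-1}$. Summing over $i$ gives $\dim_{\F_h}\Lambda\le\sum_i\dim_{\F_h}(W\cap H_i)$.
\end{proof}

We can now prove the main theorem.

\begin{thm}\label{thm:main}
Let $\epsilon\in(0,1)$, $s\ge1$, $m=\lceil4s/\epsilon\rceil$, $1\le k\le n$ and $t=mn$. Take the $H_i$ from Theorem~\ref{thm:design}. The encodings of $\mathcal{M}$ form an $\F_h$-linear subcode of $\mathcal{C}_G(h;n,t,k)$ of rate at least $(1-\epsilon)k/n$. For every received matrix, one can compute an $\F_h$-subspace of dimension at most $m^2+1=O(s^2/\epsilon^2)$ that contains all codewords of the subcode within distance $s(n-k)/(s+1)$. The construction and the decoder are deterministic and take time $\poly(t,\log h)$.
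\end{thm}

\begin{proof}
Each $H_i$ has dimension at least $t-3sn\ge(1-\epsilon)t$ over $\F_h$, which gives the rate. By Proposition~\ref{prop:decode} and~\eqref{eq:design}, the decoder finds an affine subspace of dimension at most $m^2$ that contains all nearby messages, or finds that there are none. The span of its encodings has dimension at most $m^2+1$.
\end{proof}

The list itself is obtained by testing each of the at most $h^{m^2}$ solutions of~\eqref{eq:key}.

\begin{rmk}
The theorem extends to $t=mn$ for every $m\ge m_0:=\lceil4s/\epsilon\rceil$, with a bound independent of $m$. We use the block decomposition of~\cite{DL}. Split the $m$ coordinates into blocks with lengths in $[m_0,2m_0)$, and let $H_i$ be the product of the spaces $H_i^{(b)}$ that Theorem~\ref{thm:design} gives for the blocks $b$. Each block loses at most an $\epsilon$ fraction of its dimension. Let $W_b$ be the projection to block $b$ of the vectors in $W$ that vanish on all earlier blocks. Then $\sum_b\dim_{\F_q}W_b=\dim_{\F_q}W\le s$, and filtering $W\cap H_i$ in the same way gives
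\[
\sum_i\dim_{\F_h}(W\cap H_i)\le\sum_b\sum_i\dim_{\F_h}\bigl(W_b\cap H_i^{(b)}\bigr)\le\frac{(2m_0)^2}{s}\sum_b\dim_{\F_q}W_b\le4m_0^2 .
\]
\end{rmk}

\section{Conclusion and open questions}
\label{sec:conc}

Imposing $3s$ parity checks on each message coefficient makes a Gabidulin code with subfield evaluation points list-decodable, and one lemma accounts for all of these checks. The proof suggests two questions.
\begin{itemize}
\itemsep=0ex
\item[-] Each use of Lemma~\ref{lem:key} costs a factor of order $s/\epsilon$ in the dimension, whereas random designs achieve $O(s/\epsilon)$ in total~\cite{GW}. Over $\F_2$, can an explicit linear subcode reach that bound with a single family of checks?
\item[-] The lemma needs $m$ distinct elements of the field. Is there an equally short argument for subspace designs over fields with fewer than $m$ elements?
\end{itemize}

\end{document}
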